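\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\shc}{shc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Hard edge scaling to all orders]{Rate of convergence at the hard edge to all orders for $\beta$ ensembles and P\'olya ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Jacobi and Laguerre $\beta$ ensembles, with any $\beta>0$ and any real exponents $a,b>-1$, the hard edge correlation functions and gap probabilities are shown to have complete asymptotic expansions in the inverse squares of two shifted matrix sizes. The expansions are symmetric in these two variables and uniform in $b$. Every correction to a gap probability is a differential operator with polynomial coefficients applied to the limit law. The leading operator is computed, and the rate $1/N^2$ is proved optimal. Earlier results required special values of $\beta$ or an integer exponent. For a class of P\'olya ensembles containing those studied by Forrester and Li, the hard edge kernel is expanded to all orders, and the cases in which a change of scale gives the rate $1/N^2$ are classified.
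\end{abstract}

\maketitle

\section{Introduction}
The eigenvalues of a positive definite random matrix cannot cross the origin. When they crowd against it as the matrix size $N$ grows, the origin is termed a hard edge. The basic examples have eigenvalue probability density function (PDF) proportional to
\begin{equation}\label{pdf}
\prod_{l=1}^N w(x_l)\,|\Delta(x)|^\beta,\qquad
w(x)=\begin{cases}x^ae^{-\beta x/2},\ \ x>0&\text{(Laguerre)}\\ x^a(1-x)^b,\ \ 0<x<1&\text{(Jacobi)},\end{cases}
\end{equation}
where $\Delta(x)=\prod_{j<l}(x_l-x_j)$, $\beta>0$ and $a,b>-1$; see \cite{Fo10}. The points $4Nx_l$ in the Laguerre case, and $4N^2x_l$ in the Jacobi case, converge to the same point process \cite{RR09,HM12}. Write $E^{\rm hard}(k;s)$ for the probability that this process has exactly $k$ points in $(0,s)$.

The speed of this convergence was first understood for the Laguerre ensemble with $\beta=2$. It was conjectured in \cite{EGP16}, and proved in \cite{Bo16,PS16,HHN16}, that the $1/N$ correction to the law of the smallest eigenvalue amounts to a change of scale. A shift of $N$ therefore improves the rate to $1/N^2$. For general $\beta$, but integer $a$, the same was shown by Forrester and Trinh \cite{FT19} in the Laguerre case, and by Forrester and Li \cite[App.~A]{FL20} and Winn \cite{Wi23} in the Jacobi case. The main results of \cite{FL20} give the $1/N$ term of the hard edge kernel for three families of P\'olya ensembles. The improved rate is there traced to the symmetry of the Bessel kernel.

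Higher orders have been taken up recently, following Bornemann's discovery \cite{Bo24} that soft edge corrections are differential operators applied to the limit law. Laguerre densities for $\beta=1,2,4$ are treated in \cite{FRS26a}, and unitary ensembles with more general weights in \cite{LMZ26}. Closest to the present work is that of Forrester, Rahman and Shen \cite{FRS26b}. For even $\beta$ they show that the Jacobi correlation functions and gap probabilities expand in even powers of $1/N'$, where
$$N'=N-\tfrac12+(a+b+1)/\beta .$$
They express the leading correction through a second order differential operator for $\beta=1,2,4$, and the next through a fourth order operator for $\beta=2$. They conjecture the form of the second order operator for general $\beta$.

Our purpose is to remove the restrictions on $\beta$, on the exponents and on the order. Define
\begin{equation}\label{UV}
U=N+\frac a\beta,\qquad V=N-1+\frac{a+2b+2}{\beta},\qquad X_l=-4UV\log(1-x_l).
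\end{equation}
The Laguerre ensemble will be regarded as the case $b=V=\infty$, with $X_l=4Ux_l$. Let $E_N(k;s)$ be the probability that exactly $k$ of the $X_l$ lie in $(0,s)$. We prove that for all $\beta>0$ and $a>-1$, uniformly in $b\in(-1,\infty]$,
\begin{equation}\label{main}
E_N(k;s)\sim\sum_{i,j\ge0}\frac{\mathcal D_{ij}E^{\rm hard}(k;s)}{U^{2i}V^{2j}},\qquad N\to\infty
\end{equation}
(Theorems \ref{T1} and \ref{T2}). Here $\mathcal D_{ij}=\mathcal D_{ji}$ is a differential operator in $s$ of order at most $2(i+j)$, with polynomial coefficients depending only on $\beta$ and $a$. The first cases are $\mathcal D_{00}=1$ and
\begin{equation}\label{D}
\mathcal D_{10}=-\frac{s^2}{6\beta}\frac{d^2}{ds^2}-\Big(\frac{s^2}{48}+\frac{\kappa s}{6\beta}\Big)\frac d{ds},\qquad \kappa=\frac{a(a+2-\beta)}{\beta}.
\end{equation}
An expansion in the same powers holds for the correlation functions, and for the law of the points in $(0,s)$ in total variation.

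For fixed $b$ and the linear scaling $x=X/4N'^2$, this gives expansions in even powers of $1/N'$ (Proposition \ref{Pb}). With $d=(b+1)/\beta-1/2$, the probability of $k$ eigenvalues in $(0,s/4N'^2)$ is
\begin{equation}\label{Db}
\bigg[1+\frac1{N'^2}\bigg(-\frac{s^2}{3\beta}\frac{d^2}{ds^2}+\Big(\frac{s^2}{12}-\frac{\kappa s}{3\beta}-d^2s\Big)\frac d{ds}\bigg)\bigg]E^{\rm hard}(k;s)+O\Big(\frac1{N^4}\Big).
\end{equation}
This determines, for every $\beta$, the correction that is the subject of the conjecture in \cite{FRS26b}. Our derivation is independent of that work, and we have not compared the two formulas term by term.

Section \ref{S2} writes the local statistics as averages of smooth functions, and recalls an interlacing step which lowers either $U$ or $V$ by one. In Section \ref{S3} iterating this step produces a double expansion, which is symmetric because the same step serves for both variables. Evenness in $V$ is elementary, and evenness in $U$ then follows. Section \ref{S4} extends the P\'olya ensemble results of \cite{FL20} to all orders. It also shows that symmetry of the kernel is one of exactly two mechanisms giving the rate $1/N^2$ in the class considered.

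\section{Preliminaries}\label{S2}
\subsection{The Jacobi $\beta$ ensemble --- interlacing}
Put $\theta=\beta/2$. For $b<\infty$ set $u=N$ and $v=N-1+(b+1)/\theta$, so that $v>u-1$, $U=u+a/\beta$ and $V=v+a/\beta$. Let $\mu^a_{u,v}$ be the law of the points $z_l=(1-x_l)/x_l$. Its PDF is proportional to
\begin{equation}\label{mu}
|\Delta(z)|^\beta\prod_l z_l^b(1+z_l)^{-q},\qquad q=a+b+2+\beta(N-1).
\end{equation}

We use the Dixon--Anderson formula \cite[\S4.2]{Fo10}. Let $t_0,\dots,t_n$ be distinct reals and let $(\omega_0,\dots,\omega_n)$ have the Dirichlet distribution with parameters $\alpha_j>0$. Then the zeros $y_1,\dots,y_n$ of $\sum_j\omega_j/(y-t_j)$ interlace the $t_j$ and have PDF
\begin{equation}\label{DA}
\frac{\Gamma(\sum_j\alpha_j)}{\prod_j\Gamma(\alpha_j)}\,
\frac{|\Delta(y)|\prod_{i,j}|y_i-t_j|^{\alpha_j-1}}{\prod_{i<j}|t_i-t_j|^{\alpha_i+\alpha_j-1}} .
\end{equation}

Given $Z={\rm diag}(z_1,\dots,z_n)>0$ and $w\ge n-1$, take the Dirichlet parameters to be $\theta(w+1-n),\theta,\dots,\theta$, with $\omega_0=0$ if $w=n-1$. Put $\eta=(\sqrt{\omega_1},\dots,\sqrt{\omega_n})^T$. Let $T_w$ be the random map sending $z$ to the nonzero eigenvalues $\tilde z$ of $Z(1-\eta\eta^T)$. Since
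$$\det\big(y-Z(1-\eta\eta^T)\big)=y\prod_l(y-z_l)\Big(\frac{\omega_0}y+\sum_l\frac{\omega_l}{y-z_l}\Big),$$
the law of $\tilde z$ is given by (\ref{DA}), the node $0$ being omitted when $\omega_0=0$. Relations of the following type are known \cite{FR05,BG15}. The Laguerre case was used in \cite{AN21} to obtain almost sure convergence at the hard edge.

\begin{proposition}\label{P1}
The map $T_v$ takes $\mu^a_{u,v+1}$ to $\mu^a_{u,v}$. If $v>u$, then $T_u$ takes $\mu^a_{u+1,v}$ to $\mu^a_{u,v}$.
\end{proposition}

\begin{proof}
By (\ref{mu}) and (\ref{DA}), the joint PDF of $(z,\tilde z)$ is proportional to
$$|\Delta(\tilde z)|\,|\Delta(z)|\prod_j(1+z_j)^{-q-\theta}\prod_{i,j}|\tilde z_i-z_j|^{\theta-1},$$
multiplied by $\prod_i\tilde z_i^{\,b}$ in the first case ($n=N$), and by $\prod_jz_j^{b-\theta}$ in the second ($n=N+1$). In the variables $x=1/(1+z)$ the integral over $z$ becomes
$$\prod_i\tilde x_i^{-n(\theta-1)}\int|\Delta(x)|\prod_jW(x_j)\prod_{i,j}|x_j-\tilde x_i|^{\theta-1}\,dx,$$
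with $W(x)=x^{a+\theta v}$ and $W(x)=x^{a+\theta N}(1-x)^{b-\theta}$ respectively. These are normalisation integrals of (\ref{DA}), with nodes $0,\tilde x$ and $0,\tilde x,1$. Inserting their values gives (\ref{mu}) for $\tilde z$ in both cases.
\end{proof}

\subsection{The Jacobi $\beta$ ensemble --- Janossy densities}
Assume from now on that $U,V>0$. Write $\sh\xi=2\sinh(\xi/2)$, $\shc\xi=(\sh\xi)/\xi$ and $h=1/(4UV)$. The points $\xi_l=hX_l$ have PDF
\begin{equation}\label{xi}
\frac1{S_N(a,b)}\prod_l(\sh\xi_l)^ae^{-\theta V\xi_l}\prod_{j<l}|\sh(\xi_l-\xi_j)|^\beta,
\end{equation}
where the Selberg integral \cite[\S4.1]{Fo10} is
$$S_N(a,b)=N!\prod_{j=0}^{N-1}\frac{\Gamma(a+1+j\theta)\Gamma(b+1+j\theta)\Gamma((j+1)\theta)}{\Gamma(a+b+2+(N+j-1)\theta)\Gamma(\theta)}.$$
Thus the PDF of the $X_l$ is proportional to
\begin{equation}\label{X}
|\Delta(X)|^\beta\prod_lX_l^ae^{-\theta X_l/4U}\ \times\ \prod_l\shc(hX_l)^a\prod_{j<l}\shc\big(h(X_l-X_j)\big)^\beta .
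\end{equation}
This is even in $1/V$, and at $1/V=0$ it is the Laguerre PDF.

For $X_1,\dots,X_k\in(0,s)$, the Janossy density $J_{k,N}(X;s)$ is $N!/(N-k)!$ times the integral of this PDF over $X_{k+1},\dots,X_N>s$. It is zero for $k>N$. The gap probabilities and correlation functions are
\begin{equation}\label{EJ}
\begin{gathered}
E_N(k;s)=\frac1{k!}\int_{(0,s)^k}J_{k,N}\,dX,\\
\rho_{(k)}(X)=\sum_{n\ge0}\frac1{n!}\int_{(0,s)^n}J_{k+n,N}(X,X';s)\,dX'.
\end{gathered}
\end{equation}

Shifting the integration variables removes the cutoff at $s$, a device familiar from the case of integer $a$ \cite{BF03}. To state the outcome, put
$$a_k=a+k\beta,\quad u_k=U-a_k/\beta,\quad v_k=V-a_k/\beta,\quad e_k=\sum_{j=0}^{k-1}(a_j+1),$$
and $\Omega_k(X)=|\Delta(X_1,\dots,X_k)|^\beta\prod_{i=1}^kX_i^a$. With $\gamma_0=a$ and $\gamma_1=\dots=\gamma_k=\beta$, define
$$f_\sigma(z)=\prod_l\prod_{j=0}^k(1+\sigma_jz_l)^{\gamma_j},\qquad
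\ell_{u,v}(g)=\int g\Big(\frac z{uv}\Big)\,d\mu^{a_k}_{u,v}(z).$$
The dependence of $\ell_{u,v}$ on $k$ is suppressed.

\begin{proposition}\label{P2}
Let $X_0=0$ and $\sigma_j=u_kv_k(1-e^{-h(s-X_j)})$. For $0\le k\le N$,
\begin{equation}\label{J}
J_{k,N}(X;s)=c_k\,\Omega_k(X)\,G_k(U)G_k(V)\,H_k\,\ell_{u_k,v_k}(f_\sigma),
\end{equation}
where the last factor is $1$ if $k=N$, and
\begin{gather*}
c_k=\frac{(\theta^2/4)^{e_k}\Gamma(\theta)^k}{\prod_{j=0}^{2k-1}\Gamma(a+1+j\theta)},\qquad
G_k(U)=(\theta U)^{-e_k}\prod_{j=0}^{k-1}\frac{\Gamma(\theta U+a_j/2+1)}{\Gamma(\theta U-a_j/2)},\\
H_k=e^{-\theta h(u_kv_ks+(U+V-a_k/\beta)\sum_iX_i)}\prod_{i=1}^k\shc(hX_i)^a\prod_{1\le i<j\le k}\shc\big(h(X_j-X_i)\big)^\beta .
\end{gather*}
\end{proposition}

\begin{proof}
In (\ref{xi}) replace each of the $N-k$ integration variables $\xi$ by $\xi+hs$. With $z=1/(e^\xi-1)$ we have
$$\sh(\xi+t)=e^{t/2}\big(1+(1-e^{-t})z\big)\sh\xi .$$
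Apply this with $t=h(s-X_j)$ for $j=0,\dots,k$. The integral becomes an average over (\ref{xi}) with parameters $(N-k,a_k,b)$. These parameters have the same $U,V$, and their $u,v$ are $u_k,v_k$. The exponentials combine to the one in $H_k$. Finally, cancellation in the Selberg integrals gives
$$\frac{N!}{(N-k)!}\frac{S_{N-k}(a_k,b)}{S_N(a,b)}\,h^{e_k}=c_kG_k(U)G_k(V).\qedhere$$
\end{proof}

For $k=0$ the left side of (\ref{J}) is a probability. Hence, for any $a>-1$,
\begin{equation}\label{prob}
\int\prod_l(1+\tau z_l)^a\,d\mu^a_{u,v}\le(1-\tau)^{-\theta uv},\qquad0\le\tau<1.
\end{equation}
This supplies the moment bounds we need. Fix $s_0>0$ and set
$$\bar f(z)=\prod_l(1+s_0z_l)^{\max(a_k,0)},\qquad \bar p(z)=\sum_l\frac{s_0z_l}{1+s_0z_l}.$$

\begin{proposition}\label{P3}
There is a $u_0$ such that, for each $r$, $\ell_{u,v}(\bar f(1+\bar p)^r)$ is bounded uniformly in $k\ge0$, $u\ge u_0$ and $v>u-1$.
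\end{proposition}

\begin{proof}
Suppose $a_k>0$. Since $\log(1+y)\ge y/2$ on $[0,1]$, we have $\bar fe^{a_k\bar p/2}\le\prod_l(1+2s_0z_l)^{a_k}$. By (\ref{prob}), $\ell_{u,v}$ of this product is at most $e^{4\theta s_0}$ once $uv\ge4s_0$. The positive $a_k$ are bounded away from zero, so the claim holds for them.

For the finitely many $a_k\le0$ we have $\bar f=1$. After the reflection $x\mapsto1-x$, the first part of Proposition \ref{P1} couples the ensembles with exponents $(a_k,b)$ and $(a_k+\theta,b)$ so that they interlace. They have the same $u,v$, so their values of $\bar p$ differ by at most $1$. Finitely many such steps reach a positive exponent, where the previous bound applies.
\end{proof}

\subsection{Ratios of gamma functions}
Let $\mathsf B_n$ denote the Bernoulli polynomials. For $y\ge1$ and complex $|t|\le y/2$, Stirling's series gives
\begin{equation}\label{St}
\log\frac{\Gamma(y+t)}{\Gamma(y)y^t}=\sum_{r=1}^{R-1}\frac{(-1)^{r+1}(\mathsf B_{r+1}(t)-\mathsf B_{r+1}(0))}{r(r+1)y^r}+O\Big(\frac{(1+|t|)^{R+1}}{y^R}\Big).
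\end{equation}

We also need a crude bound valid for all $k$. Let $\epsilon_k$ stand for any quantity of the form $C^{1+k^2}k^{-\beta k^2}$, with $0^0=1$. Stirling's formula shows $c_k\le\epsilon_k$. Since $\Gamma(y+t)/\Gamma(y)\le(y+t)^t$ for $y,t>0$, we have $G_k(U)G_k(V)\le C^{k^2}$ for $k\le N$ and $N$ large. Also $f_\sigma\le\prod_l(1+\sigma_0z_l)^{a_k}$, so (\ref{prob}) gives $\ell_{u_k,v_k}(f_\sigma)\le e^{\theta hu_kv_ks}$. Therefore
\begin{equation}\label{crude}
0\le J_{k,N}(X;s)\le\epsilon_k\Omega_k(X)
\end{equation}
for all $k$, all $b$, $s\le s_0$ and $N$ large.

\section{Hard edge scaling to all orders for the $\beta$ ensembles}\label{S3}
\subsection{Expansion of one interlacing step}
Restrict $\sigma$ to the region $0\le\sigma_1,\dots,\sigma_k\le\sigma_0\le s_0/2$, and put $Y_j=\sigma_jZ(1+\sigma_jZ)^{-1}$. For a nonempty word $I=(j_1,\dots,j_r)$ in the letters $0,\dots,k$, let $Y_I=Y_{j_1}\cdots Y_{j_r}$ and $p_I=\tr Y_I$. Call $g=f_\sigma p_{I_1}p_{I_2}\cdots$ a \emph{monomial}, its degree $m$ being the total length of the words. Let $\mathcal V$ be the span of the monomials, regarded as functions of $\sigma$ and of a finite list $z$ of any length. Note that
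\begin{equation}\label{maj}
|g(z')|\le\bar f(z)(1+\bar p(z))^m\quad\text{whenever }0\le z_l'\le2z_l\text{ for all }l.
\end{equation}

Constants may depend on $\beta,a,s_0$, on degrees and on the order $R$ of an expansion, but on nothing else. We write $O_k(\cdot)$ for a bound which carries a further factor $(1+k)^C$. A linear map of $\mathcal V$ is \emph{tame} if it sends each monomial to a combination of monomials of degree $O(1)$, with constant coefficients of total absolute value $O_k(1)$. Sums and products of tame maps are tame. So is $\sigma_j\partial_{\sigma_j}$, which sends $f_\sigma$ to $\gamma_jp_jf_\sigma$ and $Y_j$ to $Y_j-Y_j^2$.

Define $\mathcal T_wg(z)=\E\,g\big((1+1/w)T_wz\big)$. As $T_w$ commutes with dilations, Proposition \ref{P1} reads
\begin{equation}\label{rec}
\ell_{u,v}(g)=\ell_{u,v+1}(\mathcal T_vg),\qquad \ell_{u,v}(g)=\ell_{u+1,v}(\mathcal T_ug)\quad(v>u).
\end{equation}

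\begin{proposition}\label{P4}
There are tame maps $B_2,B_3,\dots$ such that for each monomial $g$, each list $z$ of length $n$, and $w\ge\max(1,n-1)$,
$$\mathcal T_wg=g+\sum_{r=2}^{R-1}w^{-r}B_rg+O_k\big(w^{-R}\bar f(1+\bar p)^C\big).$$
\end{proposition}

\begin{proof}
Let $M=w^{-1}-(1+w^{-1})\eta\eta^T$, and let $g(t)$ be the value of $g$ on the spectrum of $Z(1+tM)$. Then $\mathcal T_wg=\E\,g(1)$. From $1+\sigma_jZ(1+tM)=(1+\sigma_jZ)(1+tY_jM)$ we obtain
\begin{equation}\label{t}
\begin{gathered}
f_\sigma(t)=f_\sigma\prod_j\det(1+tY_jM)^{\gamma_j},\\
Y_j(t)=Y_j-\sum_{r\ge1}(-tY_jM)^r(1-Y_j).
\end{gathered}
\end{equation}

Put $S_I=\eta^TY_I\eta$ and $\Lambda=1+\sum_j|\gamma_j|$. The trace norm of $Y_jM$ is at most $\varepsilon:=\bar p/w+2\sqrt{S_0}$. For complex $|t|\le1/(2\Lambda\varepsilon)$, (\ref{t}) shows that $|f_\sigma(t)|\le ef_\sigma$ and that $Y_j(t)$ has trace norm at most $1+\bar p$. By Cauchy's estimate the Taylor coefficients of $g(t)$ satisfy $|g_r|\le e\bar f(1+\bar p)^m(2\Lambda\varepsilon)^r$. It follows that
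\begin{equation}\label{rem}
\Big|g(1)-\sum_{r<2R}g_r\Big|\le C\bar f(1+\bar p)^m(\Lambda\varepsilon)^{2R}.
\end{equation}
Indeed, if $4\Lambda\varepsilon\le1$ we sum the tail of the series. Otherwise each term on the left separately obeys the bound. For $g(1)$ this is (\ref{maj}), since $0\le Z^{1/2}(1+M)Z^{1/2}\le2Z$.

In (\ref{t}) every $M$ is preceded by some $Y_j$. Hence $g_r$ is $f_\sigma$ times a polynomial in $1/w$, the $p_I$ and the $S_I$, in which every term has at least $r$ factors from among $1/w$ and the $S_I$. Its coefficients have total absolute value $O(\Lambda^r)$. The moments of the Dirichlet distribution give
\begin{equation}\label{Dir}
\E\,S_{I_1}\cdots S_{I_r}=\frac1{(\theta(w+1))_r}\sum_\pi\prod_{D\in\pi}\theta\,(|D|-1)!\,p_{I_D}.
\end{equation}
Here $(\cdot)_r$ is the rising factorial, $\pi$ runs over the set partitions of $\{1,\dots,r\}$, and $I_D$ is the concatenation of the $I_i$ with $i\in D$. (Write the $\omega_l$ as independent gamma variables divided by their sum, and express moments through cumulants.)

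By (\ref{Dir}), $\E\,\varepsilon^{2R}=O(w^{-R}(1+\bar p)^{2R})$. Also $\E g_r$ is a combination of monomials whose coefficients are rational in $w$ and $O_k(w^{-r})$. Furthermore $\E g_1=0$, since $g_1$ is linear in the quantities $\tr Y_IM=p_I/w-(1+1/w)S_I$, which have mean zero. Taking expectations in (\ref{rem}) and expanding the rational functions proves the estimate. The maps $B_r$ are well defined and linear on $\mathcal V$, because $B_rg(z)$ is the coefficient of $w^{-r}$ in $\mathcal T_wg(z)$ at fixed $z$.
\end{proof}

\subsection{A symmetric double expansion}
Let $B(w)=1+\sum_{r\ge2}w^{-r}B_r$. There is a unique formal series $A(w)=\sum_{r\ge0}w^{-r}A_r$ with $A_0=1$ and
\begin{equation}\label{A}
A(w)=A(w+1)B(w).
\end{equation}
Indeed, the coefficient of $w^{-r-1}$ expresses $rA_r$ through the $A_i$ and $A_iB_j$ with $i<r$. In particular the $A_r$ are tame. By the same recursion, any formal series $\psi(w)$ of linear functionals on $\mathcal V$ with $\psi(w)=\psi(w+1)B(w)$ equals $\psi_0A(w)$, where $\psi_0$ is its constant term. Our functionals take values in functions of $\sigma$.

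\begin{proposition}\label{P5}
The limits $\ell_{u,\infty}=\lim_{v\to\infty}\ell_{u,v}$ and $\ell=\lim_{u\to\infty}\ell_{u,\infty}$ exist on $\mathcal V$. For each monomial $g$, $u\ge u_0$ and $v>u-1$,
\begin{equation}\label{two}
\begin{aligned}
\ell_{u,v}(g)&=\sum_{j<R}v^{-j}\ell_{u,\infty}(A_jg)+O_k(v^{-R}),\\
\ell_{u,\infty}(g)&=\sum_{i<R}u^{-i}\ell(A_ig)+O_k(u^{-R}).
\end{aligned}
\end{equation}
Moreover $\ell A_iA_j=\ell A_jA_i$ for all $i,j$.
\end{proposition}

\begin{proof}
Under $\mu^{a_k}_{u,v}$ the points $t_l=v/z_l$ have PDF proportional to
$$|\Delta(t)|^\beta\prod_lt_l^{a_k}(1+t_l/v)^{-a_k-1-\theta(u+v-1)}.$$
So the first limit exists, by (\ref{maj}) and dominated convergence.

Write $\ell_w$ for either $\ell_{u,w}$ or $\ell_{w,\infty}$. Propositions \ref{P3} and \ref{P4} with (\ref{rec}) show that $\ell_w(g)=O(1)$ and
\begin{equation}\label{inc}
\ell_w(g)-\ell_{w+1}(g)=\sum_{r=2}^{R+1}w^{-r}\ell_{w+1}(B_rg)+O_k(w^{-R-2}).
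\end{equation}
For $\ell_{w,\infty}$ this is obtained at finite $v$, uniformly, and then $v\to\infty$. The increments are $O_k(w^{-2})$, so $\ell_w$ has a limit $\ell_\infty$ and (\ref{two}) holds for $R=1$.

Suppose (\ref{two}) holds for some $R$ and all monomials. Put
$$\delta_w=\ell_w(g)-\sum_{r\le R}w^{-r}\ell_\infty(A_rg).$$
Expanding each $\ell_{w+1}(B_rg)$ in (\ref{inc}) and using (\ref{A}) gives $\delta_w-\delta_{w+1}=O_k(w^{-R-2})$. As $\delta_w\to0$, summation gives $\delta_w=O_k(w^{-R-1})$. This proves (\ref{two}).

Now let $\psi(u,v)=\ell A(u)A(v)$. By (\ref{two}), along any ray $v=cu$ with $c>1$, the functionals $\ell_{u,v}$ and $\ell_{u+1,v}$ have the asymptotic series $\psi(u,v)$ and $\psi(u+1,v)$. The second relation in (\ref{rec}) gives $\psi(u,v)=\psi(u+1,v)B(u)$ on each ray, and hence as formal series in two variables. The coefficient of $v^{-j}$ in $\psi$ is $\ell A(u)A_j$, with constant term $\ell A_j$. By the uniqueness noted after (\ref{A}), it equals $\ell A_jA(u)$.
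\end{proof}

We can now expand the Janossy densities.

\begin{theorem}\label{T1}
Let $\beta>0$ and $a>-1$. There are functions $J_k^{ij}=J_k^{ji}$, independent of $N$ and $b$, with the following property. For each $R\ge1$ and $s_0>0$ there is a $C$ such that
\begin{equation}\label{T1e}
\Big|J_{k,N}(X;s)-\sum_{i+j<R}\frac{J_k^{ij}(X;s)}{U^{2i}V^{2j}}\Big|\le\frac{C^{1+k^2}k^{-\beta k^2}}{N^{2R}}\,\Omega_k(X)
\end{equation}
for all $N\ge C$, $b\in(-1,\infty]$, $k\ge0$ and $0<X_1,\dots,X_k<s\le s_0$. Each coefficient satisfies $|J_k^{ij}|\le\epsilon_k\Omega_k$.
\end{theorem}

\begin{proof}
We may take $b<\infty$, as the Laguerre case follows on letting $b\to\infty$. Suppose first that $k\le N^{1/4}$, and consider $Q=J_{k,N}/(c_k\Omega_k)$ as given by (\ref{J}). Write $\sigma_j=\sigma_j^*e^{\delta_j}$, where
$$\sigma_j^*=\frac{s-X_j}4,\qquad e^{\delta_j}=\Big(1-\frac{a_k}{\beta U}\Big)\Big(1-\frac{a_k}{\beta V}\Big)\frac{1-e^{-h(s-X_j)}}{h(s-X_j)}.$$
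Both $H_k$ and the $\delta_j$ are symmetric functions of $(1/U,1/V)$, analytic and bounded in a polydisc of radius $c/(1+k)$. The factors $G_k$ are expanded by (\ref{St}). We expand $f_\sigma$ by Taylor's formula in the variables $\log\sigma_j$. The inequalities $\sigma_j\le\sigma_0\le s_0/2$ persist along the segments involved, so (\ref{maj}) and Proposition \ref{P3} control the remainders. Together with (\ref{two}), expanding first in $1/V$ and then in $1/U$, this gives
\begin{equation}\label{Q}
Q=\sum_{j<R}\frac{Q_j(N)}{V^j}+O_k(V^{-R}),\qquad Q_j(N)=\sum_{i<R}\frac{Q_{ij}}{U^i}+O_k(U^{-R}),
\end{equation}
with $Q_{ij}=O_k(1)$.

Expanding in both variables at once must give the same coefficients. So the $Q_{ij}$ are the coefficients of the formal series
\begin{equation}\label{formal}
G_k(U)G_k(V)H_k\sum_{i,j}u_k^{-i}v_k^{-j}\,\ell\Big(A_iA_j\,e^{\sum_r\delta_r\sigma_r\partial_{\sigma_r}}f_\sigma\Big)\Big|_{\sigma=\sigma^*}.
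\end{equation}
By Proposition \ref{P5} this is symmetric in $U$ and $V$. Hence $Q_{ij}=Q_{ji}$.

Next fix $N$. The second factor of (\ref{X}) is a smooth even function of $1/V$. Its Taylor remainders are bounded by a polynomial in $X$ times $e^{C\sum_lX_l/V}$, with $C$ depending on $N$. They are thus integrable against the first factor when $V$ is large. So the large $V$ expansion of $J_{k,N}$ has only even powers, and $Q_j(N)=0$ for odd $j$. Therefore $Q_{ij}=0$ for odd $j$, and by symmetry also for odd $i$.

Define $J_k^{ij}=c_k\Omega_kQ_{2i,2j}$. Since $V>U-1$, (\ref{Q}) with $2R$ in place of $R$ gives (\ref{T1e}) for $k\le N^{1/4}$. For $k>N^{1/4}$, every term on the left of (\ref{T1e}) is at most $\epsilon_k\Omega_k$, by (\ref{crude}) and the bound on $Q_{ij}$. The factor $N^{2R}<k^{8R}$ is then absorbed by enlarging $C$.
\end{proof}

The bound (\ref{T1e}) can be integrated over $(0,s)^k$ and summed over $k$, even with weights $C^k$. By (\ref{EJ}), expansions of the same form hold for the correlation functions, for $E_N(k;s)$, for the generating function $\sum_k\zeta^kE_N(k;s)$ locally uniformly in $\zeta\in\mathbb C$, and for the law of the points in $(0,s)$ in total variation. Denote the coefficients of $E_N$ by $E^{ij}$, so that $E^{00}=E^{\rm hard}$.

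By (\ref{formal}), $J_k^{ij}$ is $c_k\Omega_ke^{-\theta s/4}$ times a finite sum of terms $\ell(g)|_{\sigma=\sigma^*}$ with coefficients polynomial in $X$ and $s$. The convergence in (\ref{two}) is uniform in $\sigma$, so $\ell$ commutes with $\sigma_j\partial_{\sigma_j}$. Each $\ell(g)$ is therefore smooth in the $\log\sigma_j$, with derivatives $O_k(1)$. In particular, scaling $X$ by $s$ in (\ref{EJ}) shows that $E^{ij}(k;s)$ is smooth for $s>0$.

\subsection{The corrections as differential operators}
We begin with a nondegeneracy property of the limit.

\begin{proposition}\label{P6}
No nonzero linear differential operator with polynomial coefficients annihilates $E^{\rm hard}(k;\cdot)$ for every $k$.
\end{proposition}

\begin{proof}
We have $J_k^{00}=c_k\Omega_ke^{-\theta s/4}\ell(f_{\sigma^*})$, with $0\le\ell(f_{\sigma^*})\le C$. Suppose $k\theta\ge1$ and all $X_i\le s/2$. Then $(1+\sigma_i^*z)^2\ge1+\sigma_0^*z$, so $f_{\sigma^*}\ge\prod_l(1+\sigma_0^*z_l)^{a+k\theta}\ge1$. For these $k$ it follows that $E^{\rm hard}(k;s)$ lies between two positive multiples of $s^{e_k}$ as $s\to0$. The $e_k$ are distinct, so on every interval $(0,s_1)$ these are infinitely many linearly independent functions. But for small $s_1$ the leading coefficient of the operator has no zero in $(0,s_1)$, and its kernel there is finite dimensional.
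\end{proof}

\begin{theorem}\label{T2}
For all $i,j$ one has $E^{ij}(k;s)=\mathcal D_{ij}E^{\rm hard}(k;s)$, where $\mathcal D_{ij}=\mathcal D_{ji}$ is a differential operator of order at most $2(i+j)$, with polynomial coefficients depending only on $\beta$ and $a$. The operator $\mathcal D_{10}$ is given by (\ref{D}).
\end{theorem}

\begin{proof}
Fix $N$. For a symmetric polynomial $\Psi$, let $\langle\Psi\rangle$ be its integral against the Laguerre PDF of the $X_l$, over the event that exactly $k$ points lie in $(0,s)$. Thus $E^L_N:=\langle1\rangle$ is the Laguerre gap probability. Put $P_n=\sum_lX_l^n$, with $P_0=N=U-a/\beta$, and
$$L_n=\sum_lX_l^{n+1}\partial_{X_l},\qquad W_n=\big(a+(1-\theta)(n+1)\big)P_n+\theta\sum_{i=0}^nP_iP_{n-i}.$$
Integration by parts along the vector field $L_n$, $n\ge0$, gives the loop equation (cf.~\cite[\S4.6]{Fo10})
\begin{equation}\label{loop}
\frac\theta{4U}\langle P_{n+1}\Psi\rangle=\langle L_n\Psi+W_n\Psi\rangle-s^{n+1}\partial_s\langle\Psi\rangle .
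\end{equation}
The last term collects the boundary contributions from $X_l=s$.

By induction on the degree, a product of power sums of degree $m$ has $\langle\Psi\rangle=\mathcal D_\Psi E_N^L$. Here $\mathcal D_\Psi$ has order at most $m$, has coefficients polynomial in $s$ and $U$, and does not depend on $k$. Summing over $k$ shows that the unrestricted average of $\Psi$ is a polynomial in $U$.

In the second factor of (\ref{X}), the coefficient of $(UV)^{-2j}$ is a polynomial in $P_0,P_1,\dots$ of degree $2j$ in $X$. After normalisation, the coefficient of $V^{-2j}$ in $E_N(k;s)$ is therefore $\mathcal D_j(U)E_N^L(k;s)$, where
$$\mathcal D_j(U)=\sum_mU^{-m}\mathcal D_j^{(m)}$$
is a finite sum over integers $m$ of operators of order at most $2j$ with polynomial coefficients. By (\ref{Q}), locally uniformly in $s$,
$$\mathcal D_j(U)E_N^L\sim\sum_iU^{-2i}E^{ij},\qquad E_N^L\sim\sum_iU^{-2i}E^{i0}.$$
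The second series may be differentiated in the sense of distributions. If $\mathcal D_j(U)$ contained a positive power of $U$, the coefficient of the highest one would annihilate every $E^{\rm hard}(k;\cdot)$. This contradicts Proposition \ref{P6}. So only $m\ge0$ occurs, and comparing coefficients gives
$$E^{ij}=\sum_{m=0}^i\mathcal D_j^{(2m)}E^{i-m,0},\qquad E^{i0}=E^{0i}=\mathcal D_i^{(0)}E^{\rm hard}.$$
This yields $\mathcal D_{ij}$. Its symmetry follows from $E^{ij}=E^{ji}$ and Proposition \ref{P6}.

For $j=1$ the relevant term of (\ref{X}) is $\beta(UP_2-P_1^2)/(384U^2V^2)$. Put $\delta=s\partial_s$, $m_0=(a+1-\theta)N+\theta N^2$ and $m_1=a+2-\beta+\beta N$. Then (\ref{loop}) gives
\begin{gather*}
\langle P_1\rangle=\frac{4U}\theta(m_0-\delta)E_N^L,\qquad
\langle P_1^2\rangle=\frac{4U}\theta(m_0+1-\delta)\langle P_1\rangle,\\
\langle P_2\rangle=\frac{4U}\theta\big(m_1\langle P_1\rangle-s\delta E_N^L\big).
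\end{gather*}
Normalisation removes the term without derivatives, and $Um_1-2m_0=\kappa$. Hence
\begin{equation}\label{D1}
\mathcal D_1(U)=-\frac1{6\beta}\big(\delta^2+(\kappa-1)\delta\big)-\frac{s\delta}{48}.
\end{equation}
This is independent of $U$, and equals (\ref{D}).
\end{proof}

\begin{remark}
1.~For $a=0$, (\ref{J}) gives $E_N(0;s)=e^{-\beta s/8}$ exactly. As required, (\ref{D}) annihilates this function.

2.~The same computation applies with a smooth compactly supported $k$-point statistic in place of the indicator function. It shows that the coefficient of $U^{-2}+V^{-2}$ in $\rho_{(k)}$ is (\ref{D1}) applied, as a distribution, to the limiting correlation function $\rho$. Now $\delta\rho$ is to be read as $\sum_i\partial_{X_i}(X_i\rho)$, and $s\delta\rho$ as $\sum_i\partial_{X_i}(X_i^2\rho)$.
\end{remark}

\subsection{Fixed $b$, and optimality of the rate}

\begin{proposition}\label{Pb}
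Fix $\beta>0$ and $a,b>-1$. The Janossy densities, correlation functions and gap probabilities of the points $4N'^2x_l$ have complete asymptotic expansions in powers of $N'^{-2}$. For the gap probabilities the expansion begins with (\ref{Db}).
\end{proposition}

\begin{proof}
We have $U=N'-d$ and $V=N'+d$. Since $J_k^{ij}=J_k^{ji}$, the sum in (\ref{T1e}) is an even function of $N'$. The new Janossy densities are $J_{k,N}(\phi(X);\phi(s))\prod_i\phi'(X_i)$, where
$$\phi(s)=-4(N'^2-d^2)\log\Big(1-\frac s{4N'^2}\Big)=s+\frac{s^2/8-d^2s}{N'^2}+\cdots .$$
Under $\phi$, each of $X_i$, $X_i-X_j$ and $s-X_j$ is multiplied by a divided difference of $\phi$. This is $1+O(N'^{-2})$ and analytic in $N'^{-2}$. The form of $J_k^{ij}$ described after Theorem \ref{T1} therefore permits a Taylor expansion in $N'^{-2}$, with remainder at most $\epsilon_k\Omega_kN^{-2R}$. Now apply (\ref{EJ}). For the gap probabilities the first correction is given by $2\mathcal D_{10}+(s^2/8-d^2s)\partial_s$, which is the operator in (\ref{Db}).
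\end{proof}

\begin{proposition}
Let $b=b_N\in(-1,\infty]$ be arbitrary. There is no sequence $t_N\to1$ such that $E_N(k;t_Ns)=E^{\rm hard}(k;s)+o(N^{-2})$ for all $k$ and $s$.
\end{proposition}

\begin{proof}
Put $\alpha_N=t_N-1$ and $\alpha_N'=U^{-2}+V^{-2}$, the latter being of exact order $N^{-2}$. For such a sequence, (\ref{main}) would give
$$(\alpha_Ns\partial_s+\alpha_N'\mathcal D_{10})E^{\rm hard}(k;s)=o(|\alpha_N|+\alpha_N').$$
Dividing by $|\alpha_N|+\alpha_N'$ and passing to a subsequence contradicts Proposition \ref{P6}.
\end{proof}

\section{Hard edge scaling to all orders for some P\'olya ensembles}\label{S4}
\subsection{The correlation kernel}
The notation of this section is independent of the previous two. A P\'olya ensemble \cite{KK16} has PDF proportional to
$$\Delta(x)\det\big[(-x_l\partial_{x_l})^{j-1}w(x_l)\big]_{j,l=1}^N .$$
We consider weights for which $\int_0^\infty x^tw(x)\,dx$ is proportional to
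\begin{equation}\label{Mel}
m_N(t)=m(t)\,\frac{\prod_{l=1}^L\Gamma(N+b_l-t)}{\prod_{l=1}^{L'}\Gamma(\lambda_lN+d_l+t)},\qquad m(t)=\prod_{l=1}^M\Gamma(\vartheta_lt+a_l+1).
\end{equation}
The parameters are real and fixed, with $M\ge1$, $a_l,b_l>-1$ and $\vartheta_l,\lambda_l>0$. We assume that $\Theta:=\sum_l\vartheta_l+L-L'>0$.

The factors of $m$ correspond to Laguerre ($\vartheta_l=1$) or Muttalib--Borodin ensembles, and those containing $b_l$ to inverse Laguerre ensembles. A factor in the denominator turns a Laguerre ensemble into a Jacobi ensemble, as for truncated unitary matrices \cite{KKS15}. The three families of \cite{FL20} all have $L'=0$. Products of truncations alone have $\Theta=0$ and are not covered here.

The kernel is $K_N(x,y)=\sum_{j<N}x^j\varphi_j(y)$, where $\varphi_j$ lies in the span of the $(-y\partial_y)^iw$, $i<N$, and $\int y^i\varphi_j\,dy=\delta_{ij}$. Thus $\int y^t\varphi_j\,dy$ is $m_N(t)/m_N(j)$ times the $j$th Lagrange polynomial for the nodes $0,\dots,N-1$, namely
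$$\frac{(-1)^j\,\Gamma(N-t)}{j!\,\Gamma(N-j)\,\Gamma(-t)\,(j-t)}.$$
Fix a real $c$, and fix $t_0<0$ to the right of all poles of $m$. Set
$$\nu_N=\Big(1+\frac c{2N}\Big)^2N^{1+L}\prod_{l=1}^{L'}(\lambda_lN),\qquad
\Phi_N(t)=\nu_N^t\,\frac{\Gamma(N-t)\,m_N(t)\,m(0)}{\Gamma(N)\,m_N(0)\,m(t)}.$$
Mellin inversion gives the following form of the contour integrals of \cite{KZ14,KK16}:
\begin{equation}\label{K}
\frac1{\nu_N}K_N\Big(\frac x{\nu_N},\frac y{\nu_N}\Big)=\sum_{j=0}^{N-1}\frac{(-x)^j}{j!\,m(j)}\int_{{\rm Re}\,t=t_0}\frac{m(t)}{\Gamma(-t)}\frac{\Phi_N(t)}{\Phi_N(j)}\frac{y^{-t-1}}{j-t}\frac{dt}{2\pi i}.
\end{equation}

By (\ref{St}), $\log\Phi_N(t)\sim\sum_{r\ge1}N^{-r}\pi_r(t)$ with explicit polynomials $\pi_r$. The first is
$$\pi_1(t)=\frac\alpha2(t^2+t)-(\alpha'-c)t,\quad \alpha=1+L-\sum_l\frac1{\lambda_l},\quad \alpha'=\sum_lb_l+\sum_l\frac{d_l-1}{\lambda_l}.$$
Define polynomials $Q_r$ by
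$$\exp\sum_{r\ge1}\frac{\pi_r(t)-\pi_r(j)}{N^r}=1+(j-t)\sum_{r\ge1}\frac{Q_r(j,t)}{N^r}.$$
Let $\mathcal C$ consist of the two rays from $t_0$ in the directions $e^{\pm3\pi i/4}$, oriented upwards, and put
$$F(x)=\sum_{j\ge0}\frac{(-x)^j}{j!\,m(j)},\qquad G(y)=\int_{\mathcal C}\frac{m(t)}{\Gamma(-t)}\,y^{-t-1}\frac{dt}{2\pi i}.$$

\begin{theorem}\label{T3}
For every $R\ge1$, uniformly for $x,y$ in bounded subsets of $(0,\infty)$,
\begin{multline*}
\frac1{\nu_N}K_N\Big(\frac x{\nu_N},\frac y{\nu_N}\Big)=\int_0^1F(x\tau)G(y\tau)\,d\tau\\
+\sum_{r=1}^{R-1}\frac1{N^r}Q_r(x\partial_x,-1-y\partial_y)F(x)G(y)+O\Big(\frac{y^{-t_0-1}}{N^R}\Big).
\end{multline*}
\end{theorem}

\begin{proof}
Deform the contour in (\ref{K}) so that it follows $\mathcal C$ while $|t-t_0|\le\varepsilon N$ and then runs vertically, where $\varepsilon>0$ is small and fixed. On the new contour $|j-t|\ge|t_0|$ and $|y^{-t-1}|\le y^{-t_0-1}C^{|{\rm Re}\,t|}$. On $\mathcal C$, Stirling's formula gives $|m(t)/\Gamma(-t)|\le C(2+|t|)^{-|t|/2}$. By (\ref{St}), $|\Phi_N(t)|\le C^{1+|t|}$ for $|t-t_0|\le\varepsilon N$. Writing the gamma ratios as products shows $1/\Phi_N(j)\le C^j$ for $0\le j<N$.

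Consider $\log|m(t)\Phi_N(t)/\Gamma(-t)|$ on the vertical parts. Since ${\rm Im}\,(\Gamma'/\Gamma)(z)=\arg z+o(1)$, its derivative with respect to $|{\rm Im}\,t|$ is bounded uniformly in $N$, and is below $-\pi\Theta/4$ once $|{\rm Im}\,t|\ge CN$. The vertical parts therefore contribute at most $y^{-t_0-1}C^NN^{-\varepsilon N/2}$.

The same estimates show that the terms with $\max(j,|t|)>N^{1/4}$ contribute less than $y^{-t_0-1}$ times any power of $1/N$. For the remaining terms, (\ref{St}) gives
$$\frac{\Phi_N(t)}{\Phi_N(j)}=1+(j-t)\sum_{r=1}^{R-1}\frac{Q_r(j,t)}{N^r}+O\Big(\frac{(1+j+|t|)^{2R}}{N^R}\Big).$$
Insert this in (\ref{K}), and restore the full sum and the full contour $\mathcal C$ at negligible cost. It remains to use $1/(j-t)=\int_0^1\tau^{j-t-1}d\tau$, and to note that $j$ and $t$ act on $x^jy^{-t-1}$ as $x\partial_x$ and $-1-y\partial_y$.
\end{proof}

All the terms are $O(y^{-t_0-1})$, which is integrable at $0$. By Hadamard's inequality the expansion thus passes to the correlation functions, and to the Fredholm series for the gap probabilities.

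\subsection{When the rate is $1/N^2$}
The coefficient of $1/N$ in Theorem \ref{T3} is
\begin{equation}\label{K1}
\Big(-\frac\alpha2(x\partial_x-y\partial_y)+\alpha'-c\Big)F(x)G(y).
\end{equation}
For $L'=c=0$ this is the correction found in \cite{FL20}.

\begin{proposition}
There is a $c$ for which all correlation functions converge at the rate $O(1/N^2)$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\sum_l1/\lambda_l=1+L$;
\item[(ii)] $m(t)=C_1C_2^t\,\Gamma(t+a+1)$ for some constants $C_1,C_2,a$, so that the limit is a Bessel kernel.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (i) we have $\alpha=0$, and $c=\alpha'$ makes (\ref{K1}) vanish. In case (ii), $G(y)$ is a multiple of $y^aF(y)$, and we argue as in \cite{FL20}. Take $c=\alpha'+\alpha a/2$. After removal of the factor $y^a$, the limit kernel is symmetric and (\ref{K1}) is antisymmetric. The determinants therefore have no term of order $1/N$.

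Conversely, suppose that $\alpha\ne0$ and that (\ref{K1}) vanishes for $x=y$. This differential equation forces $G(x)=Cx^aF(x)$ near $0$, for some $a$ and $C$. Moving $\mathcal C$ to the left expands $G$ at $0$ as a sum of residues at the poles of $m$. These lie on the negative axis, where $1/\Gamma(-t)\ne0$. No Taylor coefficient of $F$ vanishes, so the poles are simple and are exactly $-a-1,-a-2,\dots$. Then $\Gamma(t+a+1)/m(t)$ is entire, of order at most one and without zeros. Hadamard's factorisation theorem gives (ii).
\end{proof}

\begin{remark}
Case (i) includes the product of one Jacobi unitary ensemble with any positive number of Laguerre ensembles, for which $L=0$ and $L'=\lambda_1=1$. Take $c=d_1-1$ and $n=N+c/2$, so that $\nu_N=n^2$. Then $\Phi_N(t)$ is proportional to
$$n^{2t}\,\frac{\Gamma(n+\frac12-t-d_1/2)}{\Gamma(n+\frac12+t+d_1/2)}.$$
Since $\mathsf B_r(1-t)=(-1)^r\mathsf B_r(t)$, (\ref{St}) shows that the kernel itself expands in even powers of $1/n$, although its limit is not a Bessel kernel. Compare the remark on the Cauchy two-matrix model in \cite[\S3.3]{FL20}.
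\end{remark}

\begin{thebibliography}{99}
\bibitem{AN21} T.~Assiotis and J.~Najnudel, The boundary of the orbital beta process, arXiv:1905.08684.
\bibitem{Bo16} F.~Bornemann, A note on the expansion of the smallest eigenvalue distribution of the LUE at the hard edge, \emph{Ann. Appl. Probab.} 26 (2016).
\bibitem{Bo24} F.~Bornemann, Asymptotic expansions of the limit laws of Gaussian and Laguerre (Wishart) ensembles at the soft edge, arXiv:2403.07628.
\bibitem{BF03} A.~Borodin and P.~J.~Forrester, Increasing subsequences and the hard-to-soft edge transition in matrix ensembles, \emph{J. Phys. A} 36 (2003).
\bibitem{BG15} A.~Borodin and V.~Gorin, General $\beta$-Jacobi corners process and the Gaussian free field, \emph{Comm. Pure Appl. Math.} 68 (2015).
\bibitem{EGP16} A.~Edelman, A.~Guionnet and S.~P\'ech\'e, Beyond universality in random matrix theory, \emph{Ann. Appl. Probab.} 26 (2016).
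\bibitem{Fo10} P.~J.~Forrester, \emph{Log-gases and random matrices}, Princeton University Press, 2010.
\bibitem{FL20} P.~J.~Forrester and S.-H.~Li, Rate of convergence at the hard edge for various P\'olya ensembles of positive definite matrices, arXiv:2008.01319.
\bibitem{FRS26a} P.~J.~Forrester, A.~A.~Rahman and B.-J.~Shen, Edge density expansions for the classical Gaussian and Laguerre ensembles, arXiv:2603.22974.
\bibitem{FRS26b} P.~J.~Forrester, A.~A.~Rahman and B.-J.~Shen, The random matrix hard edge --- applications, exact PDFs and large $N$ expansions, arXiv:2611.10990.
\bibitem{FR05} P.~J.~Forrester and E.~M.~Rains, Interpretations of some parameter dependent generalizations of classical matrix ensembles, \emph{Probab. Theory Related Fields} 131 (2005).
\bibitem{FT19} P.~J.~Forrester and A.~K.~Trinh, Finite size corrections at the hard edge for the Laguerre $\beta$ ensemble, arXiv:1903.08823.
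\bibitem{HHN16} W.~Hachem, A.~Hardy and J.~Najim, Large complex correlated Wishart matrices: the Pearcey kernel and expansion at the hard edge, \emph{Electron. J. Probab.} 21 (2016).
\bibitem{HM12} D.~Holcomb and G.~R.~Moreno Flores, Edge scaling of the $\beta$-Jacobi ensemble, arXiv:1203.4170.
\bibitem{KK16} M.~Kieburg and H.~K\"osters, Exact relation between singular value and eigenvalue statistics, \emph{Random Matrices Theory Appl.} 5 (2016).
\bibitem{KKS15} M.~Kieburg, A.~B.~J.~Kuijlaars and D.~Stivigny, Singular value statistics of matrix products with truncated unitary matrices, arXiv:1501.03910.
\bibitem{KZ14} A.~B.~J.~Kuijlaars and L.~Zhang, Singular values of products of Ginibre random matrices, multiple orthogonal polynomials and hard edge scaling limits, arXiv:1308.1003.
\bibitem{LMZ26} J.~Liu, Q.~Mao and L.~Zhang, Edgeworth expansions of extreme eigenvalue distributions for random unitary ensembles, arXiv:2609.39169.
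\bibitem{PS16} A.~Perret and G.~Schehr, Finite $N$ corrections to the limiting distribution of the smallest eigenvalue of Wishart complex matrices, \emph{Random Matrices Theory Appl.} 5 (2016), 1650001.
\bibitem{RR09} J.~A.~Ram\'irez and B.~Rider, Diffusion at the random matrix hard edge, \emph{Comm. Math. Phys.} 288 (2009).
\bibitem{Wi23} B.~Winn, Extreme eigenvalues of random matrices from Jacobi ensembles, arXiv:2302.12082.
\end{thebibliography}

\end{document}
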